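\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{center}
{\LARGE A short proof of the endogeny criterion \\[4pt] for finite-state recursions on trees}\\
\vspace{.1in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\xi_u=\phi(\xi_{u0},\xi_{u1},\epsilon_u)$ be a stationary symmetric recursion on the binary
tree, with values in a finite set. Warren showed that endogeny is governed by the Perron--Frobenius
eigenvalue $\rho$ of a two-point Markov chain killed on the diagonal. The process is a function of
the innovations $\epsilon_u$ if $2\rho<1$, it is not if $2\rho>1$, and it is if $2\rho=1$ and two
non-degeneracy conditions hold. We derive this theorem from two elementary one-step inequalities.
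The critical case reduces to equality in a triangle inequality, and needs only one of the two
conditions. A separate final section shows that the other condition alone would also do, and that
they cannot both be dropped.
\end{abstract}

\section{Introduction}

Fix a probability measure $\mu$ on a finite set $S$, a probability space $(E,{\cal E},\nu)$, and a
measurable map $\phi:S\times S\times E\rightarrow S$ that carries $\mu\otimes\mu\otimes\nu$ to $\mu$
and satisfies
\begin{equation}
\label{sym}
\phi(x,y,z)=\phi(y,x,z)\qquad\text{for all }x,y\in S,\ z\in E.
\end{equation}
This is the setting of Warren \cite{w}. As in Section 3 of that paper, states of zero mass are
deleted, so that $\mu(x)>0$ for every $x$.

The vertices of the binary tree are the finite words $u$ in the letters $0$ and $1$. The root is the
empty word $\emptyset$, and $|u|$ is the length of $u$. The \emph{tree process} consists of
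independent innovations $\epsilon_u$ with law $\nu$, and $S$-valued variables $\xi_u$ such that
\[
\xi_u=\phi(\xi_{u0},\xi_{u1},\epsilon_u)\qquad\text{for every }u.
\]
Its law is fixed by requiring that, for each $n$, the $\xi_u$ with $|u|=n$ be independent with law
$\mu$ and independent of ${\cal G}_n=\sigma(\epsilon_u;\,|u|<n)$. The process is \emph{endogenous},
in the terminology of Aldous and Bandyopadhyay \cite{ab}, if every $\xi_u$ is almost surely equal to
a variable measurable with respect to ${\cal G}=\sigma(\epsilon_u;\text{ all }u)$.

The \emph{two-point chain} on $S^2$ has the transition operator
\begin{equation}
\label{two}
Pf(x,x')=\sum_{y\in S}\mu(y)\int_E f\bigl(\phi(x,y,z),\phi(x',y,z)\bigr)\,\nu(dz).
\end{equation}
Put $D=\{(x,x')\in S^2: x\neq x'\}$, let $P^{(-)}$ be the restriction of the matrix $P$ to $D$, and
let $\rho$ be the spectral radius of $P^{(-)}$. The chain never leaves the diagonal, so $P$
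preserves the functions that vanish there and acts on them as $P^{(-)}$.

\begin{theorem}
\label{main}
The tree process is endogenous when $2\rho<1$, and is not endogenous when $2\rho>1$. When $2\rho=1$
it is endogenous provided that $P^{(-)}$ is irreducible.
\end{theorem}

This contains Theorem 1 of \cite{w}. There the critical case is proved under irreducibility together
with a second hypothesis, namely that for $f:S\rightarrow\mathbb{R}$,
\begin{equation}
\label{nondegen}
\E\bigl(f(\xi_\emptyset)\mid{\cal G}\bigr)=0\ \text{ almost surely only if }f=0.
\end{equation}
(In Warren's notation, ${\cal H}_0\cap{\cal K}^\bot$ is trivial.)

Warren's proof is the only earlier one that we know for a general finite $S$. It decomposes the $L^2$
space of the process into tensor products indexed by sets of vertices. In the supercritical case it
constructs a quadratic form on this space and proves it closable by a second moment estimate. In the
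critical case it combines the decompositions at different levels to control a sequence of spectral
measures. We use none of this, and work throughout with probability measures on the finite set $S^2$.
In return we do not obtain Warren's boundary dynamics, which are the subject of his second theorem.

Our starting point is the two-copy test for endogeny of \cite[Theorem 11]{ab}, refined by Mach, Sturm
and Swart \cite{mss}. We reprove the small part of it that is needed. Warren points out in his
introduction that $2P$ is the linearization of the two-copy recursion at the diagonal, although his
proof takes another route. Lemmas \ref{upper} and \ref{lower} below compare that recursion with $2P$
from above and from below. They settle the subcritical case in Section 2 and the supercritical case
in Section 3. Linearization alone cannot decide the critical case. The new step, in Section 4, is to
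notice that the Perron--Frobenius eigenvector is a metric, and that failure of endogeny would force
an equality in its triangle inequality which is incompatible with \eqref{sym}. Apart from martingale
convergence, these sections use only two standard facts about a non-negative square matrix $M$ with
spectral radius $r$; see \cite[Chapter 8]{hj}.
\begin{itemize}
\item[(a)] $Mh=rh$ for some non-zero vector $h\geq 0$.
\item[(b)] If $M$ is irreducible, then $I+M$ is primitive, and $(1+r)^{-n}(I+M)^n\one$ converges to a
strictly positive vector $\theta$ with $M\theta=r\theta$.
\end{itemize}

Section 5 is not needed for Theorem \ref{main}. It deals with two points left open in Section 4 of
\cite{w}: whether irreducibility is essential when \eqref{nondegen} holds, and whether
\eqref{nondegen} can fail for a symmetric recursion.

\begin{theorem}
\label{extra}
If $2\rho=1$ and \eqref{nondegen} holds, then the tree process is endogenous. There is a recursion on
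seven states, satisfying \eqref{sym}, for which $2\rho=1$ but \eqref{nondegen} and endogeny both
fail.
\end{theorem}

Several of our ingredients have precedents. Changing one input at a time, as in Lemma \ref{upper}, is
the idea of path coupling \cite{bd}, and the subcritical bound it gives is essentially Warren's.
Metrics that behave as eigenfunctions for a Markov chain are studied by V\"ollering \cite{v}. For
particular two-state models the two-copy recursion has been analysed directly, by Jacka and Sheehan
\cite{js} and by Martin and Stasi\'nski \cite{ms}. Johnson, Podder and Skerman \cite{jps} obtain a
criterion of Warren's type for two-state automata on Galton--Watson trees, using the
Kahn--Kalai--Linial inequality and spine decompositions; with more states they give a sufficient
condition for endogeny. The recent preprint \cite{loc} on monotone recursions also cites \cite{w}. We
have not had access to its text and make no comparison with it.

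\section{The subcritical case: an upper bound}

By a \emph{coupling} we mean a probability measure $\eta$ on $S^2$ with both marginals $\mu$, and we
write $\eta f$ for the integral of $f$. Given $\eta$, let $(X,X')$, $(Y,Y')$ and $\epsilon$ be
independent, with laws $\eta$, $\eta$ and $\nu$. Define a new coupling by
\[
T\eta=\text{ the law of }\bigl(\phi(X,Y,\epsilon),\,\phi(X',Y',\epsilon)\bigr).
\]
Put $\lambda_0=\mu\otimes\mu$ and $\lambda_{n+1}=T\lambda_n$.

\begin{lemma}
\label{test}
The couplings $\lambda_n$ converge to a coupling $\lambda$ with $T\lambda=\lambda$. Each of
$\lambda_n(x,x)$ and $\lambda(x,x)$ is at least $\mu(x)^2$. The tree process is endogenous if and
only if $\lambda(D)=0$.
\end{lemma}

\begin{proof}
Compute the value at the root twice, using the same innovations but two independent sets of
$\mu$-distributed values at level $n$. By induction the resulting pair has law $\lambda_n$. Given
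${\cal G}_n$, its two entries are independent with law
$\pi_n=\mathbb{P}(\xi_\emptyset\in\cdot\mid{\cal G}_n)$. By bounded martingale convergence, with
$\pi=\mathbb{P}(\xi_\emptyset\in\cdot\mid{\cal G})$,
\begin{equation}
\label{limit}
\lambda_n(x,x')=\E\bigl[\pi_n(x)\pi_n(x')\bigr]\rightarrow\E\bigl[\pi(x)\pi(x')\bigr]=:\lambda(x,x').
\end{equation}
Continuity of $T$ gives $T\lambda=\lambda$, and Jensen's inequality gives the bound on the diagonal.
Finally, $\lambda(D)=0$ exactly when $\pi$ is almost surely a point mass, that is, when
$\xi_\emptyset$ is almost surely a function of the innovations. This is equivalent to endogeny,
because the subtree at each vertex carries a copy of the whole process.
\end{proof}

\begin{lemma}
\label{upper}
If $d$ is a pseudometric on $S$ then so is $Pd$, and $(T\eta)d\leq 2\,\eta Pd$ for every coupling
$\eta$.
\end{lemma}

\begin{proof}
Formula \eqref{two} exhibits $Pd$ as an average of pseudometrics. Omitting the common argument
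$\epsilon$, the triangle inequality gives
\begin{equation}
\label{triangle}
d\bigl(\phi(X,Y),\phi(X',Y')\bigr)\leq
d\bigl(\phi(X,Y),\phi(X',Y)\bigr)+d\bigl(\phi(X',Y),\phi(X',Y')\bigr).
\end{equation}
The left side has mean $(T\eta)d$. Since $Y$ has law $\mu$ and is independent of $(X,X',\epsilon)$,
the first term on the right has mean $\eta Pd$. By \eqref{sym}, so does the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: subcritical case.]
The indicator $\one_D$ is a metric, so $n$ applications of Lemma \ref{upper} give
\[
\lambda_n(D)\leq 2\,\lambda_{n-1}P\one_D\leq\dots\leq 2^n\lambda_0P^n\one_D .
\]
Here $P$ acts as $P^{(-)}$, so the right side tends to zero when $2\rho<1$. Thus $\lambda(D)=0$.
\end{proof}

\section{The supercritical case: a lower bound}

For a coupling $\eta$ put $c(\eta)=\min_x\eta(x,x)/\mu(x)$. By Lemma \ref{test}, $c(\lambda_n)$ and
$c(\lambda)$ are positive.

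\begin{lemma}
\label{lower}
If $f\geq 0$ vanishes on the diagonal, then $(T\eta)f\geq 2c(\eta)\,\eta Pf$ for every coupling
$\eta$.
\end{lemma}

\begin{proof}
The contribution to $(T\eta)f$ of the event $\{X\neq X',\,Y=Y'\}$ is
\[
\sum_{(x,x')\in D}\eta(x,x')\sum_{y\in S}\eta(y,y)\int_E
f\bigl(\phi(x,y,z),\phi(x',y,z)\bigr)\,\nu(dz)\ \geq\ c(\eta)\,\eta Pf .
\]
By \eqref{sym}, the disjoint event $\{X=X',\,Y\neq Y'\}$ contributes the same amount.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: supercritical case.]
By (a) there is a non-zero $h\geq 0$, vanishing on the diagonal, with $Ph=\rho h$. Put
$a_n=\lambda_nh$. Then $a_0>0$, and Lemma \ref{lower} gives
\[
a_{n+1}\geq 2\rho\,c(\lambda_n)\,a_n ,
\]
so every $a_n$ is positive. If the process were endogenous we would have $\lambda(D)=0$, and hence
both $a_n\rightarrow 0$ and $c(\lambda_n)\rightarrow 1$. But as $2\rho>1$, the second limit makes the
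positive sequence $a_n$ eventually increasing, which contradicts the first.
\end{proof}

\section{The critical case: equality in the upper bound}

\begin{proof}[Proof of Theorem \ref{main}: critical case.]
Let $2\rho=1$ and let $P^{(-)}$ be irreducible. By (b), the limit
\[
\theta=\lim_{n\rightarrow\infty}(1+\rho)^{-n}(I+P)^n\one_D
\]
exists, is strictly positive on $D$, and satisfies $2P\theta=\theta$. By Lemma \ref{upper} it is a
limit of pseudometrics. So $\theta$ is a metric on $S$.

Suppose that $\lambda(D)>0$. Applying Lemma \ref{lower} to indicators of points of $D$, and using
$T\lambda=\lambda$, we get
\begin{equation}
\label{closed}
\lambda\geq 2c(\lambda)\,\lambda P^{(-)}\qquad\text{on }D.
\end{equation}
By irreducibility, $\lambda$ therefore charges every point of $D$.

Now take $\eta=\lambda$ and $d=\theta$ in \eqref{triangle}. The two sides have the same mean, since
\[
(T\lambda)\theta=\lambda\theta=2\,\lambda P\theta ,
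\]
and so they are equal almost surely. For any $x\neq y$ the event
\[
(X,X')=(x,y),\qquad (Y,Y')=(y,x)
\]
has positive probability and is independent of $\epsilon$. On this event the left side of
\eqref{triangle} is $\theta\bigl(\phi(x,y),\phi(y,x)\bigr)$, which is zero by \eqref{sym}. Hence the
first term on the right vanishes as well. As $\theta$ is a metric, this means that
\[
\phi(x,y,z)=\phi(y,y,z)\qquad\text{for all $x,y$ and $\nu$-almost every $z$.}
\]
The right side does not depend on $x$, so by \eqref{two} the two-point chain reaches the diagonal in
one step. Then $P^{(-)}=0$, contradicting $2\rho=1$. Thus $\lambda(D)=0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The critical case without irreducibility}

\begin{proof}[Proof of Theorem \ref{extra}: endogeny under \eqref{nondegen}.]
Suppose that $\lambda(D)>0$, and let $R\subseteq S^2$ be the support of $\lambda$. It contains the
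diagonal, and by \eqref{closed}, which did not use irreducibility, the two-point chain cannot leave
it. Let ${\cal C}$ be the convex cone generated by the finitely many pseudometrics
$d_A(x,x')=|\one_A(x)-\one_A(x')|$, $A\subseteq S$. This cone contains $\one_D$ and is preserved by
$P$. The restrictions to $R$ of those $d\in{\cal C}$ with $\lambda d=1$ form a non-empty compact
convex set, on which $\lambda Pd\geq\frac12$ by Lemma \ref{upper}. Brouwer's fixed point theorem,
applied to $d\mapsto Pd/(\lambda Pd)$, yields $\theta\in\cal C$ with $\lambda\theta=1$ and
$P\theta=r\theta$ on $R$, where $r\geq\frac12$. Since $r$ is an eigenvalue of a principal submatrix
of $P^{(-)}$, we also have $r\leq\rho$, and so $r=\frac12$.

As in Section 4, \eqref{triangle} with $d=\theta$ is an almost sure equality when $\eta=\lambda$. It
is therefore one for every coupling $\eta$ carried by $R$, which gives
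$(T\eta)\theta=2\,\eta P\theta=\eta\theta$. Moreover $\eta\leq K\lambda$ for some $K$, so
$T\eta\leq K^2\lambda$ is again carried by $R$. Thus
\begin{equation}
\label{conserved}
(T^n\eta)\theta=\eta\theta\qquad\text{for all }n.
\end{equation}

Regard couplings as $S\times S$ matrices, and write $\succeq$ for the positive semidefinite order. By
\eqref{limit}, the quadratic form of $\lambda$ is
$f\mapsto\E\bigl[\E(f(\xi_\emptyset)\mid{\cal G})^2\bigr]$, so \eqref{nondegen} says that $\lambda$
is positive definite. Let $\mu^\nearrow$ be the coupling carried by the diagonal. For small $t>0$,
\[
\eta=(1+t)\lambda-t\mu^\nearrow
\]
is then a positive definite coupling carried by $R$, and $\eta\theta=1+t$. The Cauchy--Schwarz
inequality for the form $\eta$, applied to $f$ and $\one$, gives $\eta\succeq\lambda_0\succeq 0$. The
map $T$ preserves the order on positive semidefinite matrices, because
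\[
T\eta=\int_E M_z^{\mathsf T}(\eta\otimes\eta)M_z\,\nu(dz),\qquad
M_z\bigl((x,y),w\bigr)=\one\bigl(\phi(x,y,z)=w\bigr),
\]
with $\otimes$ the Kronecker product. Hence $T^n\eta\succeq\lambda_n$. Every coupling $\zeta$ has
$\zeta d_A=2\mu(A)-2\zeta(A\times A)$, so it follows that $(T^n\eta)\theta\leq\lambda_n\theta$. By
\eqref{conserved} we get $1+t\leq\lambda_n\theta\rightarrow 1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extra}: the example.]
Let $S=\{0,\pm1,\pm2,\pm3\}$, with $\mu(0)=\frac14$ and $\mu(x)=\frac18$ otherwise. Let $\nu$ be
uniform on $E=\{1,2,3\}$, and put
\[
\phi(x,y,z)=z\,\mathrm{sgn}(x+y)\,\one\bigl(|x|\neq|y|\bigr).
\]
Under $\mu$ the absolute value is uniform on $\{0,1,2,3\}$ and the sign is fair, so $\mu$ is
invariant. Negating every $\xi_u$ while keeping the innovations preserves the law of the process.
Hence $\E(\xi_\emptyset\mid{\cal G})=0$, and both \eqref{nondegen} and endogeny fail.

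To find $\rho$, split $D$ into $D_1=\{(x,-x):x\neq0\}$ and $D_2=\{(x,x'):|x|\neq|x'|\}$. From a point
of $D_2$ the chain stays in $D_2$ exactly when the value $y$ in \eqref{two} has $|y|\in\{|x|,|x'|\}$,
which has probability $\frac12$. From $(x,-x)$ it moves to $\pm(z,-z)$ when $|y|<|x|$, which has
probability $|x|/4$, and otherwise to the diagonal. So $P^{(-)}$ is block triangular. The block of
$D_2$ has row sums $\frac12$. The block of $D_1$ has the positive eigenvector $(x,-x)\mapsto|x|$,
with eigenvalue $\frac14\int z\,\nu(dz)=\frac12$. Therefore $2\rho=1$.
\end{proof}

\end{document}
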